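\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\D{{\mathbb D}}
\def\I{{\mathbb I}}
\def\K{{\mathbb K}}
\def\sL{{\mathscr L}}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\dif{\,{\rm d}}
\def\<{\langle}
\def\>{\rangle}
\allowdisplaybreaks

\begin{document}

\title[Heat kernels for diffusions with arbitrary L\'evy measures]{Heat kernels for non-symmetric diffusion operators with arbitrary L\'evy measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nu$ be any L\'evy measure on $\R^d$, $d\ge1$. We construct the unique heat kernel of
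$$
\sL_tf=\frac12\sum_{i,j}a_{ij}\partial^2_{ij}f+b\cdot\nabla f+\int\big(f(\cdot+z)-f-1_{|z|\le1}z\cdot\nabla f\big)\kappa(t,\cdot,z)\,\nu({\rm d}z),
$$
where $a$ is uniformly elliptic, $b$ is in the Gaussian Kato class, $\kappa$ is bounded, and the sum of $a$ and the covariance of the small jumps has Dini mean oscillation in $x$. When $\inf\kappa>0$, the kernel is bounded above and below, up to constant factors and dilations of time, by the density of the L\'evy process with triplet $(\I,0,\nu)$. Gradient and fractional derivative estimates are also obtained. No symmetry, scaling, absolute continuity or tail condition is imposed on $\nu$. All measurable $\kappa$ are allowed if and only if $\int_{|z|\le1}|z|^2\log(1/|z|)\,\nu({\rm d}z)<\infty$.
\end{abstract}

\maketitle

\section{Introduction}

By Courr\`ege's theorem, the generator of a conservative Feller process on $\R^d$, if it is defined on test functions, is the sum of a diffusion part, a drift and a jump part. The model case has constant coefficients. Let $\nu$ be a L\'evy measure, that is, a measure on $\R^d\setminus\{0\}$ with $\int(1\wedge|z|^2)\nu({\rm d}z)<\infty$, and put
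$$
D_zf(x):=f(x+z)-f(x)-1_{|z|\le1}\,z\cdot\nabla f(x).
$$
Let $L$ be the L\'evy process generated by $f\mapsto\int D_zf\,\nu({\rm d}z)$, and let $W$ be an independent Brownian motion. Then $W_t+L_t$ has the density
\begin{equation}\label{q}
q_t(x)=q^\nu_t(x):=\mathbb E\,g_t(x-L_t),\qquad g_t(x):=(2\pi t)^{-d/2}\e^{-|x|^2/(2t)}.
\end{equation}
In the absence of jumps, estimates of Aronson's type \cite{Ar} place the heat kernel of an operator with variable coefficients between $cg_{ct}$ and $Cg_{Ct}$. One may ask whether $q^\nu$ plays the same role for diffusions with jumps, whatever the measure $\nu$ is.

We show that it does. Consider the time-dependent operator
\begin{equation}\label{L}
\sL_tf(x):=\frac12\,a(t,x):\nabla^2f(x)+b(t,x)\cdot\nabla f(x)+\int D_zf(x)\,\kappa(t,x,z)\,\nu({\rm d}z),
\end{equation}
where $a:\nabla^2=\sum_{i,j}a_{ij}\partial^2_{ij}$. The coefficients are Borel functions defined for $t\in\R$. Coefficients given only for $t\ge0$ can be extended evenly.

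The best understood case is $\nu({\rm d}z)=|z|^{-d-\alpha}{\rm d}z$ with $\alpha\in(0,2)$. Write
$$
\eta^\gamma_t(x):=(|x|+\sqrt t)^{-d-\gamma}.
$$
For this $\nu$ and $t\le T$, it is known from \cite{SV,CK} that
\begin{equation}\label{stable}
c\,(g_{ct}+t\eta^\alpha_t)\le q_t\le C\,(g_{Ct}+t\eta^\alpha_t).
\end{equation}
Chen, Hu, Xie and Zhang \cite{CHXZ} constructed the heat kernel of \eqref{L} for this $\nu$ and proved the corresponding bounds. They assume that $d\ge2$, that $a$ is H\"older continuous in $x$, that $b$ belongs to a Kato class $\K_2$, and that $\kappa$ satisfies a cancellation condition when $\alpha=1$.

For a general $\nu$, the jump part need not have order less than two. We therefore impose regularity on the \emph{effective diffusion matrix at scale $\rho$},
$$
a^\rho(t,x):=a(t,x)+\int_{|z|\le\rho}zz^{\mathsf T}\,\kappa(t,x,z)\,\nu({\rm d}z),
$$
through its mean oscillation at the same scale:
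$$
\omega(\rho):=\sup_{(s,y)}\ \sup_{|h|\le\rho}\ \rho^{-d-2}\int_{s-\rho^2}^s\int_{B(y,\rho)}|a^\rho(r,w+h)-a^\rho(r,w)|\dif w\dif r.
$$
For a family $E=(E_u)_{u>0}$ of non-negative functions on $\R^d$, set
$$
[b]_E(\delta):=\sup_{(t,x)}\int_0^\delta\!\!\int\big(|b(t+u,x+w)|+|b(t-u,x+w)|\big)E_u(w)\dif w\dif u .
$$
We denote this quantity by $N_\lambda(\delta)$ when $E_u=u^{-1/2}g_{\lambda u}$, and by $K_\gamma(\delta)$ when $E_u=\eta^\gamma_u$. Our assumptions are as follows; the dimension $d\ge1$ and the L\'evy measure $\nu$ are arbitrary.
\begin{enumerate}
\item[{\bf (H$^a$)}] $a$ is symmetric and $\Lambda^{-1}\I\le a\le\Lambda\I$ for some $\Lambda\ge1$.
\item[{\bf (H$^b$)}] $\lim_{\delta\to0}N_\lambda(\delta)=0$ for every $\lambda>0$.
\item[{\bf (H$^\kappa$)}] $|\kappa|\le1$ and $\int_0^1\omega(\rho)\rho^{-1}\dif\rho<\infty$.
\end{enumerate}
The bound $1$ on $\kappa$ is a normalization, since $\nu$ can be multiplied by a constant. Condition {\bf (H$^b$)} defines the Kato class of Zhang \cite{Zh}. It is called $\K_\infty$ in \cite{CHXZ} and contains $\K_2$ by \cite[Proposition 2.7]{CHXZ}.

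Let $\omega_a$ be the function $\omega$ computed with $\kappa=0$. The condition $\int_0^1\omega_a(\rho)\rho^{-1}{\rm d}\rho<\infty$ is equivalent to the usual condition $a\in{\rm DMO}_x$ of Dini mean oscillation in $x$ \cite{DEK}. It holds if $a$ is Dini continuous in $x$, uniformly in $t$. Clearly
\begin{equation}\label{om}
\omega(\rho)\le\omega_a(\rho)+C\sup_{t,z,\,|x-x'|\le\rho}|\kappa(t,x,z)-\kappa(t,x',z)|\int_{|z|\le\rho}|z|^2\nu({\rm d}z).
\end{equation}
Thus, for $a\in{\rm DMO}_x$ and $|\kappa|\le1$, condition {\bf (H$^\kappa$)} holds for \emph{every} $\nu$ if $\kappa$ is uniformly Dini continuous in $x$. Measurable $\kappa$ are the subject of Theorem \ref{Tlog}.

Let $\D^T:=\{(t,x;s,y):0<s-t\le T\}$ and $\D^\infty:=\bigcup_T\D^T$. For a kernel $p$, write $P_{t,s}f(x):=\int p(t,x;s,y)f(y)\dif y$. Our main result allows $\kappa$ to change sign.

\begin{theorem}\label{main}
Under {\bf (H$^a$)}, {\bf (H$^b$)} and {\bf (H$^\kappa$)}, exactly one continuous function $p$ on $\D^\infty$ has properties {\rm(1)} and {\rm(2)} below. It also has properties {\rm(3)--(7)}.
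\begin{enumerate}[\rm(1)]
\item (Upper bound) For each $T>0$ there are $C,\lambda>0$ such that
$$
|p(t,x;s,y)|\le C\,q_{\lambda(s-t)}(y-x)\quad\text{on }\D^T.
$$
\item (Generator) For $f\in C_b^2(\R^d)$, with absolutely convergent integrals,
\begin{equation}\label{gen}
P_{t,s}f(x)=f(x)+\int_t^sP_{t,r}\sL_rf(x)\dif r.
\end{equation}
\item (C-K equation) $\int p(t,x;r,w)p(r,w;s,y)\dif w=p(t,x;s,y)$ for $t<r<s$.
\item (Gradient estimate) $\nabla_xp$ is continuous on $\D^\infty$, and for each $T>0$ there are $C,\lambda>0$ such that
$$
|\nabla_xp(t,x;s,y)|\le C(s-t)^{-1/2}q_{\lambda(s-t)}(y-x)\quad\text{on }\D^T.
$$
\item (Fractional derivative estimate) Let $\gamma\in(0,2)$. If $\gamma\ge1$, assume also that
\begin{equation}\label{Kg}
\lim_{\delta\to0}\delta^{(\gamma-1)/2}K_\gamma(\delta)=0.
\end{equation}
Then $\Delta_x^{\gamma/2}p$ exists as a principal value, and for each $T>0$ there are $C,\lambda>0$ such that
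$$
|\Delta_x^{\gamma/2}p(t,x;s,y)|\le C\,\big(\eta^\gamma_{s-t}*q_{\lambda(s-t)}\big)(y-x)\quad\text{on }\D^T.
$$
\item (Conservativeness) $P_{t,s}1=1$.
\item (Continuity) $\|P_{t,s}f-f\|_\infty\to0$ as $s-t\to0$, if $f$ is bounded and uniformly continuous.
\end{enumerate}
\end{theorem}

There is a matching lower bound.

\begin{theorem}\label{low}
In the setting of Theorem \ref{main}, suppose that $\kappa(t,x,z)\ge\kappa_0(z)\ge0$ for a Borel function $\kappa_0$, and let $\nu_0:=\kappa_0\nu$. Then for each $T>0$ there are $c,\lambda>0$ such that
$$
p(t,x;s,y)\ge c\,q^{\nu_0}_{\lambda(s-t)}(y-x)\quad\text{on }\D^T.
$$
\end{theorem}

\begin{corollary}\label{two}
In the setting of Theorem \ref{main}, fix $T>0$. The estimate
\begin{equation}\label{twos}
c\,q_{\lambda_1(s-t)}(y-x)\le p(t,x;s,y)\le C\,q_{\lambda_2(s-t)}(y-x)\quad\text{on }\D^T
\end{equation}
holds for some $c,C,\lambda_1,\lambda_2>0$ if and only if $\kappa$ is bounded below by a positive constant ${\rm d}t\,{\rm d}x\,\nu({\rm d}z)$-almost everywhere.
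\end{corollary}

\begin{remark}
(i) Let $\nu({\rm d}z)=|z|^{-d-\alpha}{\rm d}z$. By \eqref{om}, the hypotheses of \cite{CHXZ} imply ours, and by uniqueness the kernel built there by Duhamel's formula is $p$. In view of \eqref{stable} and the bound $\eta^\alpha_t*q_{\lambda t}\le C\eta^\alpha_t$ for $t\le T$, we recover the estimates of \cite[Theorems 1.1 and 1.3]{CHXZ}. They now hold for $d\ge1$, $a\in{\rm DMO}_x$ and $b\in\K_\infty$, with no cancellation condition at $\alpha=1$. For $\gamma=\alpha\ge1$, condition \eqref{Kg} follows from the additional assumption made there for the fractional derivative estimate. For $\alpha<1$ that assumption is no longer needed.

(ii) Let $\nu$ be carried by the coordinate axes, with density $|z_i|^{-1-\alpha_i}$ on the $i$-th axis. Then $q_t$ is a product, and \eqref{twos} gives upper and lower bounds of the form
$$
\prod_{i=1}^d\Big(\tau^{-1/2}\e^{-c|y_i-x_i|^2/\tau}+\tau\big(|y_i-x_i|+\sqrt\tau\big)^{-1-\alpha_i}\Big),\qquad\tau=s-t.
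$$
One-sided, tempered, purely atomic and very heavy-tailed measures are covered as well.
\end{remark}

The next result identifies the measures for which $\kappa$ needs no regularity.

\begin{theorem}\label{Tlog}
Consider the condition
\begin{equation}\label{logm}
\int_{|z|\le1}|z|^2\log(1/|z|)\,\nu({\rm d}z)<\infty .
\end{equation}
\begin{enumerate}[\rm(i)]
\item If \eqref{logm} holds and $a\in{\rm DMO}_x$, then every Borel $\kappa$ with $|\kappa|\le1$ satisfies {\bf (H$^\kappa$)}.
\item If \eqref{logm} fails, there is a Borel function $\kappa$ with values in $\{0,1\}$ such that, for $a=\I$ and $b=0$, no non-negative kernel $p$ satisfying \eqref{gen} is bounded on $\{(0,0;s,y):\frac12\le s<1,\ y\in\R^d\}$.
\end{enumerate}
\end{theorem}

For instance, $|z|^{-d-2}(\log(\e/|z|))^{-\beta}1_{|z|\le1}{\rm d}z$ is a L\'evy measure for $\beta>1$, and it satisfies \eqref{logm} exactly when $\beta>2$.

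For truncated stable jumps, \cite[Theorem 1.6]{CHXZ} bounds the kernel at a large distance $R$ by $((s-t)/R)^{R/8}$ from above and by $((s-t)/R)^{8R}$ from below. The correct constant in the exponent is $1$.

\begin{theorem}\label{trunc}
In the setting of Theorem \ref{main}, let $\nu({\rm d}z)=|z|^{-d-\alpha}1_{|z|\le1}{\rm d}z$ and $\inf\kappa>0$. For $T>0$ and $\eps\in(0,1)$ there is $R_0$ such that, on $\D^T$ and for $R:=|y-x|\ge R_0$,
$$
\Big(\frac{s-t}R\Big)^{(1+\eps)R}\le p(t,x;s,y)\le\Big(\frac{s-t}R\Big)^{(1-\eps)R}.
$$
\end{theorem}

We now describe earlier work, beginning with diffusions. Gaussian bounds with drifts satisfying {\bf (H$^b$)} go back to Zhang \cite{Zh}. For $b=0$, $\nu=0$ and $a\in{\rm DMO}_x$, two-sided Gaussian bounds are due to Dong, Escauriaza and Kim \cite[Remark 5.12]{DEK}; see \cite{DKL,KLS,DD} for derivative estimates, other proofs and systems. That special case of our results is therefore known. Il'in \cite{Il} showed that continuity of $a$ does not suffice for a bounded kernel, and Theorem \ref{Tlog}(ii) is a non-local counterpart of his example.

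For symmetric diffusions with jumps, two-sided estimates were obtained by Song and Vondra\v cek \cite{SV} and by Chen and Kumagai \cite{CK}, for jump densities comparable to a radial function with scaling properties. In the non-symmetric case, Wang \cite{Wa} treated stable-like perturbations of $\Delta$, and Chen and Hu \cite{CH} treated gradient perturbations of $\Delta+\Delta^{\alpha/2}$. The closest work to ours is \cite{CHXZ}. Density bounds for some equations with compound Poisson noise are given in \cite{KNT}. Very recently, Chen and Meng \cite{CM} proved H\"older estimates for operators with measurable $a$, bounded $b$ and general L\'evy kernels, as well as Harnack inequalities under a comparability condition. For pure jump operators, see \cite{CZ} for Dini continuous kernels and \cite{KKK} for symmetric singular kernels. To our knowledge, neither inequality in \eqref{twos} was known for a general $\nu$.

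The proof in \cite{CHXZ} rests on $3P$-inequalities for the explicit function in \eqref{stable}. There is no such formula for a general $q_t$. Instead we pass through the series
\begin{equation}\label{series}
\sum_{k\ge0}A^k\,g_{\lambda t}*\Big(\big(|z|^2\wedge\tfrac tk\big)\nu({\rm d}z)\Big)^{*k},
\end{equation}
whose term $k=0$ is $g_{\lambda t}$. The point is that the truncation level $t/k$ depends on the number $k$ of jumps. With this choice, series of the form \eqref{series} bound both $p$ and $q$ from both sides. The upper bound for $p$ comes from Levi's method, started from a Gaussian kernel whose covariance contains the small jumps.

Several ingredients come from elsewhere. Bounds by series of convolution powers are the ``compound kernel estimates'' of Knopova and Kulik \cite{KK}, who studied pure jump operators. Truncating jumps and smoothing coefficients at a time-dependent scale also appears in Kulik's work \cite{Ku}, and replacing small jumps by a Gaussian variable is a classical approximation \cite{AR}. Testing a solution against the parametrix to prove uniqueness is an idea of Bass and Perkins \cite{BP}. The lower bound uses chaining as in \cite{FS} and an analytic form of Meyer's construction \cite{Me}.

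Section 2 compares \eqref{series} with $q$ and introduces the parametrix. Theorem \ref{main} is proved in Section 3, and Theorem \ref{low} and Corollary \ref{two} in Section 4. Sections 5 and 6 contain the proofs of Theorems \ref{trunc} and \ref{Tlog}. The Appendix treats bounded solutions of the forward equation.

We use the following conventions. The notation $f\preceq g$ means $f\le Cg$, and $f\asymp g$ means $f\preceq g\preceq f$. For matrices, $|\cdot|$ is the operator norm. We write $\<f,g\>=\int fg$, and $\delta_0$ is the unit mass at the origin. For times $t<r<s$ we put
$$
\tau=s-t,\qquad v=r-t,\qquad u=s-r .
$$
For two kernels, $(R\otimes Q)(t,x;s,y):=\int_t^s\!\int R(t,x;r,w)Q(r,w;s,y)\dif w\dif r$.

\section{Preliminaries}

\subsection{Basic estimates}
We often use the elementary inequalities
\begin{equation}\label{G}
\begin{gathered}
g_t\le(t'/t)^{d/2}g_{t'}\quad(t\le t'),\qquad g_t(x+h)\le2^{d/2}\e^{|h|^2/(2t)}g_{2t}(x),\\
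(1+|x|/\sqrt t)^kg_t(x)\le C_{k,d}\,g_{2t}(x).
\end{gathered}
\end{equation}
Together with $\eta_t^\gamma(x+h)\le(1+|h|/\sqrt t)^{d+\gamma}\eta_t^\gamma(x)$, they give, for fixed $\lambda$ and $\gamma$,
\begin{equation}\label{Geta}
t^{-\gamma/2}g_{\lambda t}\preceq\eta^\gamma_t,\qquad g_{\lambda t}*\eta^\gamma_t\asymp\eta^\gamma_t .
\end{equation}
Define
$$
m_\tau({\rm d}z):=(|z|^2\wedge\tau)\nu({\rm d}z),\qquad
\sigma(\tau):=m_\tau(\R^d)+\int_{|z|\le1}|z|(|z|\wedge\sqrt\tau)\,\nu({\rm d}z).
$$
Both are non-decreasing in $\tau$, and $\sigma(0+)=0$ by dominated convergence. Hence, for $A\ge0$,
$$
M^A_\tau:=\delta_0+\sum_{k\ge1}A^k\,m_{\tau/k}^{*k}
$$
is a finite measure, non-decreasing in $\tau$ and $A$.

\begin{lemma}\label{Lq}
Let $A\ge0$, $\lambda>0$ and $B:=\max\{1,2\lambda,2\e^5A\}$. There is $C=C(d,A,\lambda)$ such that
$$
g_{\lambda\tau}*M^A_\tau\le C\,q_{B\tau}\qquad\text{whenever }\tau\le1\text{ and }B\sigma(\tau)\le\tfrac12 .
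$$
\end{lemma}

\begin{proof}
Fix $k\ge1$ and let $\pi:=(k/\tau)m_{\tau/k}=(1\wedge k|z|^2/\tau)\nu$. The measure $\nu-\pi$ is non-negative and is carried by $\{|z|^2\le\tau/k\}$. So $L_{B\tau}$ has the law of $Y+Y'-h$, where $Y$ and $Y'$ are independent, $Y$ is compound Poisson with intensity measure $B\tau\pi=Bk\,m_{\tau/k}$, the variable $Y'$ is centered, and
$$
\mathbb E|Y'|^2=B\tau\int|z|^2(\nu-\pi)({\rm d}z)\le\frac\tau2,\qquad h=B\tau\int_{|z|\le1}z\,\pi({\rm d}z).
$$
Since $1\wedge x^2\le1\wedge x$ for $x\ge0$,
\begin{equation}\label{drift}
\int_{|z|\le1}|z|\,\pi({\rm d}z)\le\sqrt{k/\tau}\ \sigma(\tau/k).
\end{equation}
Thus $|h|\le\sqrt{k\tau}$, and $|Y'-h|\le2\sqrt{k\tau}$ with probability at least $1/2$. On this event, \eqref{G} gives $g_{B\tau}(x-Y'+h)\ge2^{-d/2}\e^{-4k}g_{B\tau/2}(x)$ for all $x$.

The intensity measure of $Y$ has mass at most $k$, and $k^k\ge k!$. So the law of $Y$ dominates $\e^{-k}(\delta_0+B^km_{\tau/k}^{*k})$. Therefore
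$$
q_{B\tau}\ge2^{-1-d/2}\e^{-5k}\,g_{B\tau/2}*\big(\delta_0+B^km^{*k}_{\tau/k}\big).
$$
Taking $k=1$ gives $g_{B\tau/2}\preceq q_{B\tau}$. For every $k\ge1$ we get $A^kg_{B\tau/2}*m_{\tau/k}^{*k}\le2^{1+d/2-k}q_{B\tau}$. Sum over $k$ and use $g_{\lambda\tau}\preceq g_{B\tau/2}$.
\end{proof}

\subsection{The frozen Gaussian kernel}
Assume {\bf (H$^a$)}, {\bf (H$^b$)} and {\bf (H$^\kappa$)}. Put $\mu:=6\Lambda$ and
$$
\ell(\delta):=\int_0^{2\sqrt\delta}\frac{\omega(\rho)}\rho\dif\rho+\sigma(4\delta)+N_{4\mu}(\delta).
$$
This function is non-decreasing and $\ell(0+)=0$. From now on, $\delta$ denotes any number such that
\begin{equation}\label{small}
0<\delta\le1/4,\qquad\ell(\delta)\le\ell_0 .
\end{equation}
Here $\ell_0\in(0,1/(2\Lambda)]$ will be decreased finitely many times, but \emph{it will depend only on $d$ and $\Lambda$}. By \eqref{small},
\begin{equation}\label{ell}
(2\Lambda)^{-1}\I\le a^\rho\le2\Lambda\I\qquad\text{for }\rho^2\le\delta .
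\end{equation}
For $0<s-r\le\delta$, let
$$
\bar a(r;s,y):=\int g_{s-r}(y-w)\,a^{\sqrt{s-r}}(r,w)\dif w .
$$
On $\D^\delta$, let $Z(t,x;s,y)$ be the centered Gaussian density with covariance matrix $\int_t^s\bar a(r;s,y)\dif r$, evaluated at $y-x$. Then $\int Z(t,x;s,y)\dif x=1$. The function $Z$ is locally Lipschitz in $t<s$, with $\partial_tZ=-\frac12\bar a(t;s,y):\nabla_x^2Z$ for a.e.\ $t$. By \eqref{ell} and \eqref{G},
\begin{equation}\label{Z}
|\nabla_x^jZ(t,x+h;s,y)|\le C(d,\Lambda)\,\tau^{-j/2}g_{\mu\tau}(y-x),\qquad0\le j\le3,\quad|h|\le\sqrt\tau .
\end{equation}
The error $(\partial_r+\sL_r)Z$ is
$$
Q(r,w;s,y):=\sL_rZ(r,\cdot\,;s,y)(w)-\tfrac12\,\bar a(r;s,y):\nabla^2_wZ(r,w;s,y).
$$

The function $\bar a(r;\cdot,\cdot)$ is continuous at $(s,y)$ unless $\nu$ charges the sphere of radius $\sqrt{s-r}$. For a given $s$, this excludes only countably many $r$. By dominated convergence, $Z$ and its $x$-derivatives are continuous on $\D^\delta$, and $Q(r,w;\cdot,\cdot)$ is continuous at any given $(s,y)$ for a.e.\ $(r,w)$.

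\begin{lemma}\label{LQ}
Let $\nu_u:=1_{|z|^2>u}\,\nu$. There are $C_0=C_0(d,\Lambda)$ and a function $V(r,w;s,y)\ge0$ on $\D^\delta$ such that
\begin{gather}
|Q(r,w;s,y)|\le C_0\big(V(r,w;s,y)\,g_{\mu u}(y-w)+\|\kappa\|_\infty\,g_{\mu u}*\nu_u(y-w)\big),\label{Q1}\\
V(r,w;s,y)\le4\Lambda u^{-1}+|b(r,w)|u^{-1/2},\label{Q2}\\
\int_{s-\delta}^s\int\big(V(r,w;s,y)\,g_{2\mu u}(y-w)+|Q(r,w;s,y)|\big)\dif w\dif r\le C_0\,\ell(\delta).\label{Q3}
\end{gather}
\end{lemma}

\begin{proof}
By the definition of $a^\rho$,
\begin{align*}
Q={}&\tfrac12(a^{\sqrt u}-\bar a):\nabla^2Z+b\cdot\nabla Z\\
&+\int_{|z|\le\sqrt u}\big(D_zZ-\tfrac12zz^{\mathsf T}:\nabla^2Z\big)\kappa\,\nu({\rm d}z)+\int_{|z|>\sqrt u}D_zZ\ \kappa\,\nu({\rm d}z).
\end{align*}
In the first integral use Taylor's formula with third order remainder. In the second, estimate the three terms of $D_zZ$ separately. By \eqref{Z}, we obtain \eqref{Q1} with
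\begin{gather*}
V:=u^{-1}|a^{\sqrt u}(r,w)-\bar a(r;s,y)|+u^{-1/2}|b(r,w)|+\phi(u),\\
\phi(u):=\int_{|z|\le1}\Big(\frac{|z|^3}{u^{3/2}}\wedge\frac{|z|}{u^{1/2}}\Big)\nu({\rm d}z)+\nu(|z|>1).
\end{gather*}
The function $\phi$ is non-increasing, and Fubini's theorem gives $\int_0^u\phi\le4\sigma(u)$. So $u\phi(u)\le4\sigma(u)\le2$, and \eqref{Q2} follows.

We turn to \eqref{Q3}. The terms containing $b$ and $\phi$ contribute at most $C(N_{4\mu}(\delta)+\sigma(\delta))$. Also $\int_0^\delta\nu_u(\R^d)\dif u=m_\delta(\R^d)\le\sigma(\delta)$. It remains to show that $\int_0^\delta\Psi(u)u^{-1}{\rm d}u\preceq\ell(\delta)$, where
$$
\Psi(u):=\iint|a^{\sqrt u}(s-u,w+h)-a^{\sqrt u}(s-u,w)|\,g_{2\mu u}(y-w)\,g_u(y-w-h)\dif w\dif h .
$$
Let $\rho^2/4<u\le\rho^2$. Then $|a^{\sqrt u}-a^\rho|\le\vartheta(\rho):=\int_{\rho/2<|z|\le\rho}|z|^2\nu({\rm d}z)$. The product of the two Gaussian factors is at most $Cg_{\lambda\rho^2}(y-w)g_{\lambda\rho^2}(h)$, with $\lambda=\lambda(\Lambda)$. Split $h$ into at most $1+|h|/\rho$ steps of length at most $\rho$, and cover $\R^d$ by a lattice of balls of radius $\rho$. The definition of $\omega$ then gives
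$$
\int_{s-\rho^2}^s\int|a^\rho(r,w+h)-a^\rho(r,w)|\,g_{\lambda\rho^2}(y-w)\dif w\dif r\preceq\rho^2(1+|h|/\rho)\,\omega(\rho).
$$
Hence $\int_{\rho^2/4}^{\rho^2}\Psi(u)u^{-1}{\rm d}u\preceq\omega(\rho)+\vartheta(\rho)$. Integrating against ${\rm d}\rho/\rho$ over $(0,2\sqrt\delta)$, we get
$$
\int_0^\delta\frac{\Psi(u)}u\dif u\preceq\int_0^{2\sqrt\delta}\frac{\omega(\rho)}\rho\dif\rho+\int_{|z|\le2\sqrt\delta}|z|^2\nu({\rm d}z)\le\ell(\delta).\qedhere
$$
\end{proof}

\subsection{Kato's class and the forward equation}

\begin{lemma}\label{LK}
Under {\bf (H$^b$)}, the integrals of $|b|$ over unit balls of $\R^{1+d}$ are uniformly bounded, and \eqref{Kg} holds for every $\gamma\in(0,1)$.
\end{lemma}

\begin{proof}
Choose $\tau$ with $N_1(\tau)<\infty$. The function $u^{-1/2}g_u(w)$ is bounded below on $[\tau/2,\tau]\times B(0,1)$, which gives the first claim. Next,
$$
\eta_u^\gamma(w)\preceq\int_u^\infty g_\beta(w)\beta^{-1-\gamma/2}\dif\beta\preceq\int_u^\infty(g_u*g_\beta)(w)\,\beta^{-1-\gamma/2}\dif\beta .
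$$
For the first inequality, restrict $\beta$ to $[R^2,2R^2]$ with $R=|w|+\sqrt u$. The second follows from \eqref{G}. Since the definition of $N_1$ contains a supremum over translations, for all $\tau>0$
$$
K_\gamma(\tau)\preceq N_1(\tau)\int_0^\infty(\tau\wedge\beta)^{1/2}\beta^{-1-\gamma/2}\dif\beta\preceq\tau^{(1-\gamma)/2}N_1(\tau).\qedhere
$$
\end{proof}

For $f\in C_c^\infty(\R^d)$ we have $\|D_zf\|_1\preceq1\wedge|z|^2$. Hence $\sL f\in L^1((t,t')\times\R^d)$ for all $t<t'$. We call $U\in L^\infty((t,t')\times\R^d)$ a \emph{bounded solution} for $\sL$ with initial value $\varphi\in L^\infty(\R^d)$ if, for each $f\in C_c^\infty(\R^d)$,
\begin{equation}\label{FP}
\<U(s),f\>=\<\varphi,f\>+\int_t^s\<U(r),\sL_rf\>\dif r\qquad\text{for a.e. }s\in(t,t').
\end{equation}
The following result is proved in the Appendix.

\begin{theorem}\label{TF}
Suppose that $4C_0\ell_0\le1$, and let $t<t'\le t+\delta$.
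\begin{enumerate}[\rm(i)]
\item Every bounded solution with initial value $\varphi$ satisfies $\|U\|_\infty\le2\|\varphi\|_\infty$ and
$$
U(s,y)=\sum_{n\ge0}\int\varphi(x)\,(Z\otimes Q^{\otimes n})(t,x;s,y)\dif x\quad\text{a.e.}
$$
\item For $\varphi\in C_c^\infty(\R^d)$ a bounded solution exists. It is non-negative if $\varphi\ge0$ and $\kappa\ge0$.
\end{enumerate}
\end{theorem}

Applying (i) on successive intervals of length $\delta$ shows that, on any bounded time interval, a bounded solution with initial value $0$ vanishes.

\section{Proof of Theorem \ref{main}}

We treat the three estimates of Theorem \ref{main} together. Call a pair $(F,\gamma)$ \emph{admissible} in either of the following cases:
\begin{enumerate}[(a)]
\item $F_\tau=\tau^{-\gamma/2}g_{2\mu\tau}$ with $\gamma\in\{0,1\}$. We then set $\ell_F:=\ell$.
\item $F_\tau=\eta_\tau^\gamma$ with $\gamma\in(0,2)$, and \eqref{Kg} holds. We then set
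$$\ell_F(\delta):=\ell(\delta)+\sup_{\tau\le\delta}\tau^{(\gamma-1)/2}K_\gamma(\tau).$$
\end{enumerate}

\begin{lemma}\label{L3P}
Let $(F,\gamma)$ be admissible. For all $u,v>0$ and $\tau=u+v$,
\begin{equation}\label{Fg}
F_v*g_{\mu u}\le C(d,\Lambda,\gamma)\,(\tau/v)^{\gamma/2}F_\tau .
\end{equation}
For each $\eps>0$ there is $\ell_1=\ell_1(\eps,d,\Lambda,\gamma)>0$ such that, if $\ell_F(\delta)\le\ell_1$, then on $\D^\delta$
\begin{equation}\label{FV}
C_0\int_t^s\!\!\int F_v(w-x)\,V(r,w;s,y)\,g_{\mu u}(y-w)\dif w\dif r\le\eps F_\tau(y-x).
\end{equation}
\end{lemma}

\begin{proof}
Let $\widetilde F_v:=v^{-\gamma/2}g_{4\mu v}$ in case (a) and $\widetilde F_v:=F_v$ in case (b). In both cases $\int\widetilde F_v=Cv^{-\gamma/2}$. Write $J:=F_v(w-x)g_{\mu u}(y-w)$. We claim that for $\theta\in(0,1/3]$,
\begin{align}
J&\le C_\theta F_\tau(y-x)\,g_{2\mu u}(y-w)&&\text{if }v\ge\theta\tau,\label{A}\\
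J&\le C\tau^{\gamma/2}F_\tau(y-x)\big(\widetilde F_v(w-x)+\widetilde F_v(w-y)\big)&&\text{if }v\le\tau/3.\label{B}
\end{align}
In case (a), these follow respectively from
$$
\frac{|w-x|^2}{v}+\frac{|y-w|^2}{u}\ge\frac{|y-x|^2}{\tau},\qquad
\frac{|w-x|^2}{8v}+\frac{|y-w|^2}{2u}\ge\frac{|y-x|^2}{8v+2u}\ge\frac{|y-x|^2}{4\tau},
$$
where the last step uses $v\le\tau/3$. In case (b), for $v\ge\theta\tau$ we have
$$
|y-x|+\sqrt\tau\le\theta^{-1/2}(|w-x|+\sqrt v)(1+|y-w|/\sqrt u),
$$
and \eqref{A} follows from \eqref{G}. For $v\le\tau/3$ we have $g_{\mu u}\preceq\tau^{\gamma/2}F_\tau$ by \eqref{Geta}. The triangle inequality gives $F_v(w-x)\wedge F_\tau(y-w)\le2^{d+\gamma}F_\tau(y-x)$. Since $F_\tau\le F_v$, this proves \eqref{B}.

Integrating \eqref{A} with $\theta=1/3$, or \eqref{B}, with respect to $w$ gives \eqref{Fg}.

For \eqref{FV}, use \eqref{A} and \eqref{Q3} where $v\ge\theta\tau$. Where $v<\theta\tau$, use \eqref{B} and the bound $V\preceq\tau^{-1}+|b|\tau^{-1/2}$ from \eqref{Q2}. In case (a), note also that $\tau^{(\gamma-1)/2}v^{-\gamma/2}\le v^{-1/2}$. We find that the left side of \eqref{FV} is at most
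$$
\big(C_\theta\,\ell(\delta)+C\theta^{1-\gamma/2}+C\ell_F(\delta)\big)F_\tau(y-x).
$$
Choose first $\theta$ and then $\ell_1$.
\end{proof}

The next lemma produces the series \eqref{series}.

\begin{lemma}\label{Lit}
Let $(F,\gamma)$ be admissible, and suppose that \eqref{FV} holds on $\D^\delta$ with $\eps\le1/(4\e)$. Let $R$ be a kernel with $|R(t,x;s,y)|\le F_\tau(y-x)$, and put $R_n:=|R|\otimes|Q|^{\otimes n}$. There is $C_1=C_1(d,\Lambda,\gamma)$ such that on $\D^\delta$, for all $\beta>0$ and $n\ge0$,
\begin{equation}\label{Rn}
R_n(t,x;s,y)\le\e^{\tau/\beta}\,F_\tau*\big(\eps\delta_0+C_1\|\kappa\|_\infty m_\beta\big)^{*n}(y-x).
\end{equation}
Moreover, with $A:=2\e C_1\|\kappa\|_\infty$,
\begin{equation}\label{Rsum}
\sum_{n\ge0}R_n(t,x;s,y)\le2\,F_\tau*M^A_\tau(y-x).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\beta$. The case $n=0$ is clear. Assume \eqref{Rn} for $n$, and let $M$ denote the $n$-th convolution power in it. This measure does not depend on time. Insert \eqref{Q1} into $R_{n+1}=R_n\otimes|Q|$.

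Apply \eqref{FV} with $x+h$ in place of $x$ and integrate against $M({\rm d}h)$. This shows that the term with $V$ contributes at most $\eps\,\e^{\tau/\beta}F_\tau*M(y-x)$. By \eqref{Fg}, the other term contributes at most
$$
C\|\kappa\|_\infty\e^{\tau/\beta}\int F_\tau*M(y-x-z)\left(\int_0^\tau\Big(\frac\tau{\tau-u}\Big)^{\gamma/2}\e^{-u/\beta}1_{u<|z|^2}\dif u\right)\nu({\rm d}z).
$$
In the inner integral, the first factor is non-decreasing in $u$ and $\e^{-u/\beta}1_{u<|z|^2}$ is non-increasing. By Chebyshev's integral inequality, that integral is at most
$$
\frac2{2-\gamma}\int_0^\tau\e^{-u/\beta}1_{u<|z|^2}\dif u\le\frac2{2-\gamma}\,(|z|^2\wedge\beta).
$$
This proves \eqref{Rn} for $n+1$.

Now fix a point of $\D^\delta$. For $n\ge1$, use \eqref{Rn} with $\beta=\tau/n$. Since $\binom nk\le2^n$ and $m_{\tau/n}\le m_{\tau/k}$ for $1\le k\le n$,
$$
R_n\le(2\e)^n\,F_\tau*\Big(\eps^n\delta_0+\sum_{k=1}^n\eps^{n-k}(C_1\|\kappa\|_\infty)^k\,m_{\tau/k}^{*k}\Big)(y-x).
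$$
This also holds for $n=0$. As $\sum_{n\ge k}(2\e)^n\eps^{n-k}\le2(2\e)^k$, we obtain \eqref{Rsum}.
\end{proof}

On $\D^\delta$, define
$$
p_n:=Z\otimes Q^{\otimes n},\qquad p:=\sum_{n\ge0}p_n .
$$

\begin{lemma}\label{Lp}
If $\ell_0=\ell_0(d,\Lambda)$ is small enough, then $p$ and $\nabla_xp$ are well defined and continuous on $\D^\delta$. There are $c_0,C_2>0$, depending only on $d$ and $\Lambda$, such that on $\D^\delta$, with $A=C_2\|\kappa\|_\infty$,
\begin{gather}
\sum_{n\ge0}|\nabla^j_xp_n(t,x;s,y)|\le C_2\,\tau^{-j/2}g_{2\mu\tau}*M^A_\tau(y-x),\qquad j=0,1,\label{up}\\
p(t,x;s,y)\ge c_0\tau^{-d/2}\qquad\text{if }|y-x|\le\sqrt\tau.\label{near}
\end{gather}
\end{lemma}

\begin{proof}
Put $p_n^{(j)}:=(\nabla_x^jZ)\otimes Q^{\otimes n}$ for $j=0,1$. By \eqref{Z} and Lemmas \ref{L3P} and \ref{Lit} in case (a), estimate \eqref{up} holds with $p_n^{(j)}$ in place of $\nabla_x^jp_n$. Taking $\beta=\tau$ in \eqref{Rn} gives
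\begin{equation}\label{geo}
|p_n^{(j)}|\le C(d,\Lambda)\,\tau^{-(d+j)/2}(\eps+C_1\ell_0)^n .
\end{equation}
We can make $\eps+C_1\ell_0$ as small as we wish by decreasing $\ell_0$. Since $Z\ge c(d,\Lambda)\tau^{-d/2}$ for $|y-x|\le\sqrt\tau$, this proves \eqref{near}. As $M_\tau^A\le M_\delta^A$ and $M_\delta^A$ is finite, we also have, for $h\le\delta$,
\begin{equation}\label{pb}
\sup_{(t,x)}\int_t^{t+h}\!\!\int\sum_n|p_n^{(j)}(t,x;r,w)|\,(1+|b(r,w)|)\dif w\dif r\preceq\sqrt h+N_{2\mu}(h).
\end{equation}

We prove by induction that $p_n^{(j)}=p_{n-1}^{(j)}\otimes Q$ is continuous. Let $(t_i,x_i;s_i,y_i)\to(t,x;s,y)$ in $\D^\delta$. Fix $h<\tau/8$, take $i$ large, and split the time integral at $t+h$ and $s-h$.
\begin{itemize}
\item On $(t_i,t+h)$ we have $|Q|\le C_\tau(1+|b|)$. By \eqref{pb}, this part is at most $C_\tau(\sqrt h+N_{2\mu}(2h))$.
\item On $(s-h,s_i)$ we have $|p_{n-1}^{(j)}|\le C_\tau$. By \eqref{Q3}, this part is at most $C_\tau\ell(2h)$.
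\item On $(t+h,s-h)$ the integrand converges a.e. It is dominated by the integrable function
$C_h\big((1+|b(r,w)|)g_{2\mu}(y-w)+g_{2\mu}*\nu_{h/2}(y-w)\big)$.
\end{itemize}
Letting $i\to\infty$ and then $h\to0$ proves continuity.

Finally, Fubini's theorem gives
$$p_n(t,x+z;s,y)-p_n(t,x;s,y)=\int_0^1z\cdot p_n^{(1)}(t,x+\theta z;s,y)\dif\theta,$$
so $\nabla_xp_n=p_n^{(1)}$. By \eqref{geo}, both series converge locally uniformly.
\end{proof}

The value of $\ell_0$ is now fixed so that Theorem \ref{TF} and Lemma \ref{Lp} apply. Write $P^*_{t,s}\varphi(y):=\int\varphi(x)p(t,x;s,y)\dif x$.

\begin{lemma}\label{Lgen}
Properties {\rm(2)} and {\rm(3)} of Theorem \ref{main} hold when $s-t\le\delta$.
\end{lemma}

\begin{proof}
Fix $t$ and $f\in C_c^\infty(\R^d)$, and let $G(s,x)$ be the difference of the two sides of \eqref{gen}. It is continuous on $(t,t+\delta]\times\R^d$. Indeed, $\sL f$ is integrable, $p(t,x;r,w)$ is bounded and continuous away from $r=t$, and \eqref{pb} controls the times near $t$. By Theorem \ref{TF}, for $\varphi\in C_c^\infty(\R^d)$ the function $s\mapsto P^*_{t,s}\varphi$ is a bounded solution with initial value $\varphi$. Hence $\<\varphi,G(s)\>=0$ for a.e.\ $s$, and so $G\equiv0$.

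Given $f\in C_b^2(\R^d)$, choose $f_n\in C_c^\infty(\R^d)$ bounded in $C_b^2$ and converging to $f$ in $C^2_{\rm loc}$. Then $\sL f_n\to\sL f$ pointwise and $|\sL f_n|\preceq1+|b|$. By \eqref{pb} and dominated convergence, \eqref{gen} holds for $f$.

Fix $(t,x)$ and $r\in(t,t+\delta)$. By \eqref{gen}, the function $p(t,x;\cdot,\cdot)$ is a bounded solution on $(r,t+\delta)$ with initial value $p(t,x;r,\cdot)$. Theorem \ref{TF}(i) gives the C-K equation for a.e.\ $(s,y)$. Both sides are continuous in $(s,y)$, so it holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Extension to $\D^\infty$.} For arbitrary $t<s$, define $p(t,x;s,y)$ by composing the kernels along a partition of $[t,s]$ of mesh at most $\delta$. By Lemma \ref{Lgen}, refining the partition does not change the result. So $p$ is well defined and (3) holds.

For fixed $r$, \eqref{up} and \eqref{G} show that $\nabla_x^jp(t,x;r,\cdot)$, $j=0,1$, has an integrable majorant, locally uniformly in $(t,x)$ with $0<r-t<\delta$. By induction on the number of factors, $p$ and $\nabla_xp$ are continuous on $\D^\infty$. For $s-r\le\delta$ and $t<r$,
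$$
P_{t,s}f-P_{t,r}f=P_{t,r}\int_r^sP_{r,r'}\sL_{r'}f\dif r'=\int_r^sP_{t,r'}\sL_{r'}f\dif r',
$$
with absolute convergence by \eqref{pb}. Summing along a partition gives (2).

\emph{Proof of {\rm(1)} and {\rm(4)}.} For small $\tau$, combine \eqref{up} with Lemma \ref{Lq}. For $\tau\le T$, divide $[t,s]$ into a fixed large number of equal parts and use (3) and $q_u*q_v=q_{u+v}$.

\emph{Proof of {\rm(5)}.} By assumption or by Lemma \ref{LK}, the pair $(\eta^\gamma,\gamma)$ is admissible. For $\rho>0$, let
$$
\Delta^{\gamma/2}_\rho f(x):=c_{d,\gamma}\int_{|z|>\rho}(f(x+z)-f(x))|z|^{-d-\gamma}\dif z
$$
be the truncated fractional Laplacian. Use symmetry and Taylor's formula for $|z|\le\sqrt\tau$. By \eqref{Z} and \eqref{Geta}, uniformly in $\rho$,
$$
|\Delta_\rho^{\gamma/2}Z(t,\cdot\,;s,y)(x)|\preceq\big(\tau^{-\gamma/2}g_{\mu\tau}+g_{\mu\tau}*\eta_\tau^\gamma\big)(y-x)\preceq\eta_\tau^\gamma(y-x).
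$$
The operator $\Delta_\rho^{\gamma/2}$ is convolution with a finite signed measure, so Fubini's theorem gives $\Delta_\rho^{\gamma/2}p=\sum_n(\Delta_\rho^{\gamma/2}Z)\otimes Q^{\otimes n}$. For small $\tau$, Lemmas \ref{L3P} and \ref{Lit} allow us to let $\rho\to0$ by dominated convergence. Together with \eqref{Geta} and Lemma \ref{Lq}, they give, for suitable $A$ and $B$,
$$
\sup_\rho|\Delta_\rho^{\gamma/2}p|\preceq\eta_\tau^\gamma*M_\tau^A(y-x)\preceq\eta_\tau^\gamma*g_\tau*M_\tau^A(y-x)\preceq\eta_\tau^\gamma*q_{B\tau}(y-x).
$$
For $\tau\le T$, divide $[t,s]$ as before and apply this to the first factor.

\emph{Proof of {\rm(6)} and {\rm(7)}.} Taking $f=1$ in \eqref{gen} gives (6). For $f\in C_b^2(\R^d)$, (7) follows from \eqref{gen} and \eqref{pb}. It extends to the uniform closure of $C_b^2(\R^d)$ by (1).

\emph{Uniqueness.} Let $\tilde p$ be another continuous kernel satisfying (1) and (2), and let $\varphi\in C_c^\infty(\R^d)$. Since $\int q_t=1$, the function $\int\varphi(x)(p-\tilde p)(t,x;\cdot,\cdot)\dif x$ is a bounded solution on $(t,t+T)$ with initial value $0$. It therefore vanishes, and $p=\tilde p$ by continuity.
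\end{proof}

\section{Proof of the lower bound}

\subsection{Positivity}
Let $\kappa\ge0$. By Theorem \ref{TF}, $P^*_{t,s}\varphi\ge0$ for non-negative $\varphi\in C_c^\infty(\R^d)$ and $s-t\le\delta$. So $p\ge0$ on $\D^\delta$, and on $\D^\infty$ by the C-K equation.

Removing jumps from $\sL$ will create a large constant drift. We therefore record how the Gaussian lower bound depends on such a drift.

\begin{lemma}\label{Lgl}
Let $\kappa\ge0$ and $T>0$. There are $c_1,C_3,\lambda>0$, depending only on $d$, $\Lambda$, $T$ and the function $\ell$, such that for every $h\in\R^d$ the heat kernel $p^h$ of $\sL_t-h\cdot\nabla$ satisfies
$$
p^h(t,x;s,y)\ge c_1\e^{-C_3|h|^2\tau}g_{\lambda\tau}(y-x)\quad\text{on }\D^T.
$$
\end{lemma}

\begin{proof}
Replacing $b$ by $b-h$ increases $\ell(\delta)$ by at most $4|h|\sqrt\delta$. Choose $\delta_1\le1/4$ with $\ell(\delta_1)\le\ell_0/2$, and let
$$
n:=\big\lceil T/\delta_1+64\ell_0^{-2}|h|^2\tau+9|y-x|^2/\tau\big\rceil .
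$$
Then $\delta=\tau/n$ satisfies \eqref{small} for the new operator, so \eqref{near} holds for $p^h$ on $\D^{\tau/n}$. Let $B_i$ be the ball with center $x+i(y-x)/n$ and radius $\frac13\sqrt{\tau/n}$. Points of consecutive balls are at distance at most $\sqrt{\tau/n}$. By positivity and the C-K equation,
$$
p^h(t,x;s,y)\ge\big(c_0(\tau/n)^{-d/2}\big)^n\prod_{i=1}^{n-1}{\rm Vol}(B_i)\ge c^n\tau^{-d/2},
$$
with $c=c(d,\Lambda)\in(0,1)$. Now insert the value of $n$.
\end{proof}

\subsection{Lower bound estimate}
Assume the hypotheses of Theorem \ref{low}. Let $\widehat m_\tau$ and $\widehat M_\tau^A$ be defined as $m_\tau$ and $M_\tau^A$, with $\nu_0$ in place of $\nu$.

\begin{lemma}\label{Llow}
For each $T>0$ there are $c,\lambda,A_1>0$ such that
$$
p(t,x;s,y)\ge c\,g_{\lambda\tau}*\widehat M_\tau^{A_1}(y-x)\quad\text{on }\D^T.
$$
\end{lemma}

\begin{proof}
Fix $t\in\R$, $\tau_0\in(0,T]$ and $k\ge1$. Put
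$$
\chi(z):=\kappa_0(z)\big(1\wedge k|z|^2/\tau_0\big),\qquad\pi:=\chi\nu=(k/\tau_0)\,\widehat m_{\tau_0/k},\qquad h:=\int_{|z|\le1}z\,\pi({\rm d}z).
$$
Write $|\pi|$ for the mass of $\pi$. By the definition of $\sigma$ and the computation in \eqref{drift},
\begin{equation}\label{cost}
\tau_0|\pi|\le k\sigma(T),\qquad\tau_0|h|^2\le k\sigma(T)^2 .
\end{equation}
Let $\sL'$ be the operator with coefficients $(a,b-h,\kappa-\chi)$, so that
$$
\sL_rf=\sL_r'f+\int f(\cdot+z)\,\pi({\rm d}z)-|\pi|f .
$$
We have $0\le\kappa-\chi\le1$. Since $\chi$ does not depend on $x$, subtracting it does not change $\omega$. Hence the heat kernel $p'$ of $\sL'$ satisfies the bound of Lemma \ref{Lgl}, with $c_1,C_3,\lambda$ independent of $k$ and $\tau_0$.

Let $0\le\varphi\in C_c^\infty(\R^d)$. For $s\in(t,t+T]$, set
$$
U(s):=\e^{|\pi|(s-t)}P^*_{t,s}\varphi,\qquad\widetilde U(s):=P'^*_{t,s}\varphi+\int_t^sP'^*_{r,s}\big(\pi*U(r)\big)\dif r .
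$$
Both functions are bounded. By \eqref{gen} for $p$ and for $p'$, and by Fubini's theorem, both $X=U$ and $X=\widetilde U$ satisfy
$$
\<X(s),f\>=\<\varphi,f\>+\int_t^s\big(\<X(r),\sL_r'f\>+\<\pi*U(r),f\>\big)\dif r,\qquad f\in C_c^\infty(\R^d).
$$
So $U-\widetilde U$ is a bounded solution for $\sL'$ with initial value $0$, and $U=\widetilde U$ a.e. Both terms of $\widetilde U$ are non-negative. Induction on $j\ge0$ therefore gives
$$
U(s)\ge c_1^{j+1}\e^{-C_3|h|^2(s-t)}\frac{(s-t)^j}{j!}\ \varphi*g_{\lambda(s-t)}*\pi^{*j},
$$
first a.e.\ and then everywhere by continuity.

Take $j=k$ and $s=t+\tau_0$, and let $\varphi$ approximate the unit mass at $x$. By \eqref{cost} and $k^k\ge k!$,
\begin{equation}\label{kth}
p(t,x;t+\tau_0,y)\ge c_1c_2^k\ g_{\lambda\tau_0}*\widehat m_{\tau_0/k}^{*k}(y-x),\qquad c_2:=c_1\e^{-\sigma(T)-C_3\sigma(T)^2}.
\end{equation}
For $k=0$ we have the bound $p\ge c_1g_{\lambda\tau_0}(y-x)$ of Lemma \ref{Lgl}. Averaging these inequalities with weights $2^{-k-1}$ proves the lemma with $A_1=c_2/2$.
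\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Let $\lambda$ and $A_1$ be as in Lemma \ref{Llow}. We bound $q^{\nu_0}$ from above by applying Section 3 to
$$
\tfrac12\Delta f+\theta\int D_zf\,\nu_0({\rm d}z),\qquad\theta\in(0,1].
$$
This operator has the form \eqref{L} with L\'evy measure $\nu_0$, $\kappa\equiv\theta$, $\Lambda=1$ and $\omega=0$. Let $L^0$ be the L\'evy process associated with $\nu_0$. Taking $f(x)=\e^{{\rm i}\xi\cdot x}$ in \eqref{gen} determines the Fourier transform of the heat kernel. Over a time interval of length $u$, the kernel is thus $\mathbb E\,g_u(y-x-L^0_{\theta u})$.

The constant $C_2$ in \eqref{up} does not depend on $\theta$. Choose $\theta$ with $C_2\theta\le A_1$. By \eqref{G} and \eqref{up}, there is $\delta'>0$ such that
$$
q^{\nu_0}_{\theta u}\le\theta^{-d/2}\,\mathbb E\,g_u(\cdot-L^0_{\theta u})\preceq g_{12u}*\widehat M_u^{A_1},\qquad u\le\delta'.
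$$
For $\tau\le T$, take $u=\theta'\tau$ with $\theta':=\min\{1,\lambda/12,\delta'/T\}$. Then $g_{12u}\preceq g_{\lambda\tau}$ and $\widehat M_u^{A_1}\le\widehat M_\tau^{A_1}$. Lemma \ref{Llow} gives $q^{\nu_0}_{\theta\theta'\tau}(y-x)\preceq p(t,x;s,y)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{two}]
Changing $\kappa$ on a ${\rm d}t\,{\rm d}x\,\nu({\rm d}z)$-null set affects neither $\omega$ nor \eqref{gen}. So the ``if'' part follows from Theorems \ref{main} and \ref{low}, with $\kappa_0\in(0,1]$ constant, because $q^\nu_{\kappa_0t}\le\kappa_0^{-d/2}q_t^{\kappa_0\nu}$ by \eqref{G}.

Conversely, assume \eqref{twos}. Let $\varphi,f\in C_c^\infty(\R^d)$ be non-negative with disjoint supports, and let $t$ be a Lebesgue point of $r\mapsto\sL_rf\in L^1(\R^d)$. By Theorem \ref{main}(1) and (7), $P_{t,r}^*\varphi$ is bounded and tends weakly-$*$ to $\varphi$ as $r\downarrow t$. Hence, as $\tau\to0$,
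$$
\frac1\tau\<\varphi,P_{t,t+\tau}f\>=\frac1\tau\int_t^{t+\tau}\<P^*_{t,r}\varphi,\sL_rf\>\dif r\to\iint\varphi(x)f(x+z)\kappa(t,x,z)\,\nu({\rm d}z)\dif x .
$$
The same limit holds for the kernel $q_{\lambda_1\tau}(y-x)$, with $\lambda_1$ in place of $\kappa$. Therefore
$$
\iint\varphi(x)f(x+z)\big(\kappa(t,x,z)-c\lambda_1\big)\,\nu({\rm d}z)\dif x\ge0\quad\text{for a.e. }t.
$$
Integrate over a time interval, and let $\varphi$ and $f$ tend to the indicators of half-open boxes with disjoint closures. Every open subset of $\{(t,x,x+z):z\ne0\}$ is a countable disjoint union of products of an interval and two such boxes. By outer regularity, $\kappa\ge c\lambda_1$ almost everywhere.
\end{proof}

\section{The truncated case}

\begin{proof}[Proof of Theorem \ref{trunc}]
\emph{Upper bound.} For $\xi\in\R^d$ we have $g_t(w)\le t^{-d/2}\e^{t|\xi|^2/2-\xi\cdot w}$. For $|z|\le1$ we have $\e^{\xi\cdot z}-1-\xi\cdot z\le|z|^2\e^{|\xi|}$. By \eqref{q} and the formula for the exponential moments of $L_t$,
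$$
q_t(w)\le t^{-d/2}\exp\big(-\xi\cdot w+Ct\e^{|\xi|}\big).
$$
For $R>T$, take $\xi$ in the direction of $y-x$ with $|\xi|=\log(R/\tau)$. Theorem \ref{main}(1) gives
$$
p(t,x;s,y)\le C\tau^{-d/2}\e^{CR}(\tau/R)^R .
$$
Since $R/\tau\ge R/T$, we have $C\tau^{-d/2}\e^{CR}\le(R/\tau)^{\eps R}$ for large $R$, uniformly in $\tau\le T$.

\emph{Lower bound.} Let $\theta:=\eps/6$, $k:=\lceil R/(1-\theta)\rceil$ and $\zeta:=(y-x)/k$. For large $R$,
$$
k\le(1+\eps/2)R,\qquad\tau/k\le1/4,\qquad B(\zeta,\theta)\subset\{1/2\le|z|\le1\}.
$$
With $\kappa_0:=\inf\kappa$, it follows that $\widehat m_{\tau/k}({\rm d}z)\ge\kappa_0(\tau/k)1_{B(\zeta,\theta)}(z)\dif z$. Restricting the $i$-th partial sum to $B(i\zeta,\theta/2)$ shows that
$$
\big(1_{B(\zeta,\theta)}\big)^{*k}\ge{\rm Vol}(B(0,\theta/2))^{k-1}\quad\text{on }B(y-x,\theta/2).
$$
The integral of $g_{\lambda\tau}$ over $B(0,\theta/2)$ is bounded below for $\tau\le T$. So \eqref{kth} gives, for some $c\in(0,1)$ independent of $R$ and $\tau$,
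$$
p(t,x;s,y)\ge(c\tau/R)^k\ge c^{2R}(\tau/R)^{(1+\eps/2)R}.
$$
For large $R$, the right side is at least $(\tau/R)^{(1+\eps)R}$.
\end{proof}

\section{The logarithmic moment condition}

\begin{proof}[Proof of Theorem \ref{Tlog}]
Part (i) follows from \eqref{om} and
$$
\int_0^1\int_{|z|\le\rho}|z|^2\nu({\rm d}z)\,\frac{{\rm d}\rho}\rho=\int_{|z|\le1}|z|^2\log(1/|z|)\,\nu({\rm d}z).
$$

For (ii), let $\kappa(r,w,z):=1$ if $r<1$ and $D_zg_{1-r}(w)>0$, and $\kappa(r,w,z):=0$ otherwise. Suppose that $p\ge0$ satisfies \eqref{gen}, and put $U_u:=p(0,0;1-u,\cdot)$ for $u\in(0,1)$. Taking $f=1$ shows that each $U_u$ is a probability density. Assume that $U_u\le K$ for all $u\le1/2$. We shall deduce \eqref{logm}.

Since $|\sL_rf|\preceq\|f\|_{C_b^2}$, identity \eqref{gen} extends to time-dependent test functions, by the computation that gives \eqref{prod} below. Use the test function $g_{1-r}$, which is annihilated by $\partial_r+\frac12\Delta$. With $c_*:=g_1(0)$, we get
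$$
\<U_u,g_u\>=c_*+\int_u^1\!\!\int\<U_\beta,(D_zg_\beta)^+\>\,\nu({\rm d}z)\dif\beta .
$$
The left side is at most $K$ for $u\le1/2$. Hence
\begin{equation}\label{fin}
\<U_u,g_u\>\ge c_*,\qquad\int_0^{1/2}\!\!\int\<U_u,(D_zg_u)^+\>\,\nu({\rm d}z)\dif u\le K .
\end{equation}

Let $e$ be a unit vector. By Taylor's formula, $\|D_z\partial_e^2g_\beta\|_1$ is at most $C\beta^{-2}|z|(|z|\wedge\sqrt\beta)$ for $|z|\le1$, and at most $C\beta^{-1}$ for $|z|>1$. Using the test function $\partial_e^2g_{1-r}$ for $r\in[1/2,1-u]$, we obtain
\begin{equation}\label{mean0}
u\,|\<U_u,\partial_e^2g_u\>|\le Cu+CKu\int_u^{1/2}\beta^{-2}\sigma(\beta)\dif\beta\longrightarrow0\quad(u\to0),
\end{equation}
uniformly in $e$.

On the other hand, $u\,\partial_e^2g_u(w)=((w\cdot e)^2/u-1)g_u(w)$. The integral of $g_u$ over $\{w:|(w\cdot e)^2/u-1|<\theta\}$ does not depend on $u$ or $e$, and it tends to $0$ with $\theta$. Choose $\theta>0$ so that it is at most $c_*/(2K)$. By \eqref{fin},
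$$u\<U_u,|\partial_e^2g_u|\>\ge\theta c_*/2\qquad\text{for }u\le1/2.$$
Since $2x^+=|x|+x$, this and \eqref{mean0} give $c>0$ and $u_0\in(0,1/2)$ such that $u\<U_u,(\partial_e^2g_u)^+\>\ge c$ for all $u\le u_0$ and all $e$.

For $|z|\le1$ and $e=z/|z|$, we have $\|D_zg_u-\frac12|z|^2\partial_e^2g_u\|_1\le C|z|^3u^{-3/2}$. So there is $c'\in(0,1)$ such that
$$
\<U_u,(D_zg_u)^+\>\ge\frac{c|z|^2}{2u}-\frac{CK|z|^3}{u^{3/2}}\ge\frac{c|z|^2}{4u}\qquad\text{if }|z|^2/c'\le u\le u_0 .
$$
Inserting this into \eqref{fin} yields
$$\int_{|z|^2\le c'u_0}|z|^2\log(c'u_0/|z|^2)\,\nu({\rm d}z)\le4K/c,$$
which implies \eqref{logm}.
\end{proof}

\section{Appendix}

\subsection{Proof of Theorem \ref{TF}(i)}
Let $\mathscr X$ be the completion of $C_c^\infty(\R^d)$ for the norm $\sum_{j\le2}\sup_w(1+|w|)^{d+1}|\nabla^jf(w)|$. This space is separable and contains the Schwartz functions. We have
$$
\|\sL_rf\|_1\preceq\Big(1+\int|b(r,w)|(1+|w|)^{-d-1}\dif w\Big)\|f\|_{\mathscr X},
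$$
and the factor in parentheses is locally integrable in $r$ by Lemma \ref{LK}. Hence \eqref{FP} holds for all $f\in\mathscr X$ and all times outside a single null set.

Let $f(r)=f(t)+\int_t^r\dot f(r')\dif r'$, where $\dot f:[t,s']\to\mathscr X$ is bounded and measurable and $s'$ is outside that null set. By Fubini's theorem and \eqref{FP} applied to $\dot f(r')$,
$$
\int_t^{s'}\<U(r),\sL_r(f(s')-f(r))\>\dif r=\int_t^{s'}\<U(r')-\varphi,\dot f(r')\>\dif r'.
$$
Combining this with \eqref{FP} for $f(s')$ gives
\begin{equation}\label{prod}
\<U(s'),f(s')\>=\<\varphi,f(t)\>+\int_t^{s'}\<U(r),\dot f(r)+\sL_rf(r)\>\dif r .
\end{equation}

Fix $(s,y)$ with $s\in(t,t')$, and take $f(r)=Z(r,\cdot\,;s,y)$ and $s'<s$. Then $\dot f+\sL f=Q(\cdot,\cdot\,;s,y)$. Average \eqref{prod} over $s'\in(s-2h,s-h)$ and let $h\to0$. For such $s'$, the function $Z(s',\cdot\,;s,y)$ is a probability density bounded by $Cg_{2\mu h}(y-\cdot)$. Since $U$ is bounded, the left side tends to $U(s,y)$ whenever $(s,y)$ is a Lebesgue point of $U$ for parabolic cylinders. The right side converges by \eqref{Q3}. Thus
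$$
U(s,y)=\int\varphi(x)Z(t,x;s,y)\dif x+\int_t^s\!\!\int U(r,w)Q(r,w;s,y)\dif w\dif r\quad\text{a.e.}
$$
The first term is bounded by $\|\varphi\|_\infty$. By \eqref{Q3}, the second defines an operator on $L^\infty$ of norm at most $C_0\ell(\delta)\le1/2$. The Neumann series gives both claims.\qed

\subsection{Proof of Theorem \ref{TF}(ii)}
Let $\varrho$ be a smooth probability density with compact support in $(0,1)\times B(0,1)$, and let $\varrho_\eps(t,x):=\eps^{-d-2}\varrho(t/\eps^2,x/\eps)$. For $\eps^2\le\delta$, let $\sL^\eps$ be the operator \eqref{L} with the same $\nu$ and with coefficients
$$
a_\eps:=\varrho_\eps*a^\eps,\qquad b_\eps:=\varrho_\eps*b,\qquad\kappa_\eps(\cdot,\cdot,z):=1_{|z|>\eps}\ \varrho_\eps*\kappa(\cdot,\cdot,z).
$$
The convolutions are in $(t,x)$, and $a^\eps$ is the effective diffusion matrix at scale $\eps$.

\emph{Step 1: solutions for $\sL^\eps$.} The measure $\nu$ is finite on $\{|z|>\eps\}$, and $b$ is uniformly locally integrable. So the formal adjoint of $\sL^\eps_s$ is $\mathscr A_s+\mathscr B_s$, where $\mathscr A_s$ is a uniformly elliptic second order differential operator whose coefficients are smooth and bounded together with all derivatives, and
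$$
\mathscr B_s\psi(y):=\int\psi(y-z)\,\kappa_\eps(s,y-z,z)\,\nu({\rm d}z).
$$
The operators $\mathscr B_s$ are uniformly bounded on $C_b(\R^d)$, and they preserve positivity if $\kappa\ge0$.

By the classical theory \cite[Chapters 1 and 2]{Fr}, $\partial_s-\mathscr A_s$ has a non-negative fundamental solution with a Gaussian upper bound. It defines operators $\Gamma_{r,s}$ which solve the Cauchy problem with data in $C_b(\R^d)$ at time $r$. Picard iteration solves
$$
U_\eps(s)=\Gamma_{t,s}\varphi+\int_t^s\Gamma_{r,s}\mathscr B_rU_\eps(r)\dif r
$$
in $C_b([t,t']\times\R^d)$. By integration by parts and Fubini's theorem, $U_\eps$ is a bounded solution for $\sL^\eps$ with initial value $\varphi$. It is non-negative if $\varphi\ge0$ and $\kappa\ge0$.

\emph{Step 2: a uniform bound.} The effective diffusion matrix of $\sL^\eps$ at scale $\rho$ is $\varrho_\eps*a^{\rho\vee\eps}$. So \eqref{ell} holds for $\sL^\eps$ with the same $\Lambda$. Denote its mean oscillation by $\omega_\eps$. Then $\omega_\eps(\rho)\le\omega(\rho)$ for $\rho\ge\eps$. Since $\int\nabla_x\varrho_\eps(r,x)\dif x=0$ for each $r$, we may subtract spatial averages to get
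$$
|\nabla a_\eps(s,y)|\preceq\eps^{-2d-3}\int_{s-\eps^2}^s\iint_{B(y,\eps)^2}|a^\eps(r,w)-a^\eps(r,w')|\dif w\dif w'\dif r\preceq\frac{\omega(\eps)}\eps .
$$
Hence $\omega_\eps(\rho)\preceq(\rho/\eps)\omega(\eps)$ for $\rho<\eps$. Mollification does not increase $N_{4\mu}$. Therefore the function $\ell_\eps$ associated with $\sL^\eps$ satisfies
$$\ell_\eps(\delta)\le\ell(\delta)+C\omega(\eps).$$

By {\bf (H$^\kappa$)}, there is a sequence $\eps\to0$ along which $\omega(\eps)\to0$. Along it, eventually $C_0\ell_\eps(\delta)\le2C_0\ell_0\le1/2$. Lemma \ref{LQ} and the proof of (i) use {\bf (H$^a$)} and \eqref{small} only through \eqref{ell}, the bounds $\delta\le1/4$ and $\sigma(\delta)\le1/2$, and $C_0\ell(\delta)\le1/2$. They thus apply to $\sL^\eps$ and give $\|U_\eps\|_\infty\le2\|\varphi\|_\infty$.

\emph{Step 3: passage to the limit.} Along a subsequence, $U_\eps$ converges weakly-$*$ in $L^\infty$ to some $U$, which is non-negative if the $U_\eps$ are. In $L^1_{\rm loc}(\R^{1+d})$ we have $a_\eps\to a$, $b_\eps\to b$, and $\kappa_\eps(\cdot,\cdot,z)\to\kappa(\cdot,\cdot,z)$ for each $z\ne0$. For $f\in C_c^\infty(\R^d)$, the function $D_zf$ is bounded, has compact support, and satisfies $\|D_zf\|_1\preceq1\wedge|z|^2$. By dominated convergence in $z$, it follows that $\sL^\eps f\to\sL f$ in $L^1((t,t')\times\R^d)$.

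Consequently the right side of \eqref{FP} for $U_\eps$ converges boundedly for every $s$, while the left side converges weakly in $s$. So $U$ satisfies \eqref{FP}.\qed

\end{document}
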